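\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{The fine-grained complexity of the canonical isometric embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{\bf Problem}
\newcommand{\cO}{{\cal O}}

\begin{document}

\maketitle

\begin{abstract}
Every connected graph has a canonical isometric embedding in a Cartesian product of irreducible graphs (Graham and Winkler, 1985). Since 1992, the best known time for computing this embedding on graphs with $n$ vertices and $m$ edges has been $\cO(mn)$. We improve this bound, and we prove the first conditional lower bounds for the problem. Once the distances are known, $\cO(n^2\log n)$ time is enough, even for weighted graphs. This gives an $n^{\omega+o(1)}$-time algorithm for unweighted graphs, and a smaller exponent would yield a faster algorithm for detecting triangles. On sparse graphs, the $\cO(mn)$ bound is essentially optimal under the Strong Exponential-Time Hypothesis, even for deciding whether the embedding has one factor or two. However, on graphs of treewidth $k$ we compute the embedding in $2^{\cO(k)}n^{1+\varepsilon}$ time, and under the same hypothesis the exponential dependency on $k$ is necessary. A similar bound holds for graphs whose metric is given as the minimum of $k$ tree metrics.

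Finally, we give a randomized reduction from the canonical embedding to $\cO(\log^3 n)$ computations of closeness centralities. It yields an $\tilde{\cO}(n^{5/3})$-time algorithm for planar graphs, and an $m^{1+\varepsilon}$-time algorithm for graphs given with a clique-width expression of bounded width.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graham and Winkler proved that the metric of a connected graph splits, in a canonical way, into a sum of metrics of irreducible graphs~\cite{GrW85}. Their decomposition is the first step in the recognition of {\em $\ell_1$-graphs}~\cite{DeS96,Shp93}, and it underlies the {\em cut method} for distance-based indices in Mathematical Chemistry~\cite{Kla06}. Detailed accounts can be found in the books~\cite{DeL97,HIK11}. This paper is about the time needed to compute it.

Throughout, $G=(V,E)$ is a finite, simple and connected graph with $n \geq 2$ vertices and $m$ edges, and $d(u,v)$ is the distance between $u$ and $v$ in $G$. The {\em Cartesian product} of graphs $G_1,\ldots,G_r$ has vertex-set $\prod_i V(G_i)$. Two tuples are adjacent if they differ in exactly one coordinate $i$, and are adjacent in $G_i$ for that coordinate. Distances in the product are the sums of the distances in the factors. An embedding of $G$ is {\em isometric} if it preserves all distances. Graphs are unweighted unless stated otherwise. In a {\em weighted} graph, we assume as in~\cite{SBBCV23} that the weights are positive and that every edge is a shortest path between its ends. Weights can be added, subtracted and compared in constant time.

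\medskip
{\bf Related work and Definitions.}
Let us fix an arbitrary orientation of the edges. For two edges $e=(x,y)$ and $f=(u,v)$, we set
$$M(e,f) := d(x,u) - d(x,v) - d(y,u) + d(y,v).$$
The matrix $M$ is symmetric, and $M(e,e) = -2d(x,y) \neq 0$. We call $e$ and $f$ {\em related} if $M(e,f) \neq 0$. This is the Djokovi\'c--Winkler relation $\Theta$~\cite{Djo73,Win84}, and it does not depend on the orientation. Let $E_1,\ldots,E_r$ be the classes of its transitive closure $\Theta^*$. The {\em pseudofactor} $G_i^*$ has one vertex per connected component of $G - E_i$, two components being adjacent if an edge of $E_i$ joins them. The {\em canonical embedding} maps every vertex to the tuple of the $r$ components that contain it. The theorem of Graham and Winkler says that this map is an isometric embedding of $G$ in the Cartesian product of $G_1^*,\ldots,G_r^*$, and that no irredundant isometric embedding has more factors. The graph $G$ is {\em irreducible} if $r=1$. Sheridan, Berleant, Bathe, Condon and Vassilevska Williams extended this theory to weighted graphs, with the same relation $\Theta$~\cite{SBBCV23}.

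The definition gives an $\cO(m^2)$-time algorithm. In 1992, Feder~\cite{Fed92} and Aurenhammer and Hagauer~\cite{AuH92} improved the running time to $\cO(mn)$. For weighted graphs, the algorithm of~\cite{SBBCV23} takes $\cO(mn)$ time once all the distances have been computed. Better bounds are known for some special questions. The prime factorization for the Cartesian product can be computed in linear time~\cite{ImP07}. Isometric subgraphs of hypercubes can be recognized in $\cO(n^2)$ time~\cite{Epp11}, and isometric subgraphs of products of cliques in $\cO(n^2)$ time plus the time for All-Pairs Shortest Paths (APSP)~\cite{AFISW94}. For the canonical embedding of an arbitrary graph, we are aware of no polynomial improvement on $\cO(mn)$, even if the distance matrix is given, and of no lower bound.

The situation is much better understood for the diameter. Under the Strong Exponential-Time Hypothesis (SETH), it cannot be computed in truly subquadratic time on sparse graphs~\cite{RoV13}, even if the treewidth is logarithmic~\cite{AVW16}. On the other hand, orthogonal range searching gives quasi linear algorithms for bounded treewidth~\cite{AVW16,BHM20,CaK09}. Cabello recently obtained results of both kinds for testing whether a given subgraph is isometric or convex~\cite{Cab25}.

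\medskip
{\bf Problems considered.}
Written as a table, the canonical embedding has $nr$ entries, which is quadratic already for trees. We use a description of size $\cO(m)$ instead. It consists of the pseudofactors, the coordinates of one vertex and, for every edge $uv \in E_i$, the index $i$ and the $i^{th}$ coordinates of $u$ and $v$. Since $u$ and $v$ agree on all other coordinates, a graph search recovers the table in $\cO(nr+m)$ time. We will see in Lemma~\ref{lem:output} that the whole difficulty lies in the following problem.

\begin{center}
	\fbox{
		\begin{minipage}{.95\linewidth}
			\begin{problem}[\textsc{$\Theta^*$-Classes}]\
				\begin{description}
					\item[Input:] A connected graph $G=(V,E)$.
					\item[Output:] The partition of $E$ into the classes of $\Theta^*$.
				\end{description}
			\end{problem}
		\end{minipage}
	}
\end{center}

Equivalently, we look for the connected components of the graph on $E$ whose adjacencies are the nonzero entries of $M$. The algorithms must do so without inspecting these $m^2$ entries. All our lower bounds already apply to the decision problem \textsc{Irreducibility}, which asks whether $r=1$.

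\medskip
{\bf Our contributions.}
After some reductions in Sec.~\ref{sec:red}, we present two deterministic algorithms in Sec.~\ref{sec:algo}. The first one solves \textsc{$\Theta^*$-Classes} in $\cO(n^2\log n)$ time from the distance matrix (Theorem~\ref{thm:matrix}). Hence the canonical embedding can be computed in $n^{\omega+o(1)}$ time, where $\omega < 2.372$ is the exponent of matrix multiplication. For weighted graphs it costs no more than APSP, up to an additive $\cO(n^2 \log n)$. The second algorithm never computes all the distances. It runs in $2^{\cO(k)}n^{1+\varepsilon}$ time on graphs of treewidth $k$, and it also applies to graphs that are isometrically embedded in a system of few trees (Theorem~\ref{thm:sparse}).

\smallskip
In Sec.~\ref{sec:hardness}, a single construction gives matching conditional lower bounds. Under SETH, \textsc{Irreducibility} cannot be decided in $\cO(m^{2-\varepsilon})$ time, nor in $2^{o(k)}n^{2-\varepsilon}$ time (Theorem~\ref{thm:seth}). It is at least as hard as triangle detection. Moreover, the combinatorial clique hypothesis implies that $\cO(mn)$ is essentially optimal for combinatorial algorithms at every polynomial density (Theorem~\ref{thm:clique}). The weighted problem is subcubically equivalent to APSP (Theorem~\ref{thm:weighted}).

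\smallskip
Lastly, in Sec.~\ref{sec:sums}, we show that the canonical embedding can be recovered from a polylogarithmic number of computations of the total distances of all vertices (Theorem~\ref{thm:sums}). This turns existing algorithms for closeness centrality into truly subquadratic algorithms for our problem, in particular on planar graphs (Corollary~\ref{cor:planar}).

\section{Reductions}\label{sec:red}

We first check that the embedding is easy to derive from the classes.

\begin{lemma}\label{lem:output}
Given the $\Theta^*$-classes of $G$, its canonical embedding can be computed in $\cO(m\log n)$ time.
\end{lemma}

\begin{proof}
For a nonempty $I \subseteq \{1,\ldots,r\}$, let $G_I$ be the multigraph obtained by contracting all the edges outside $\bigcup_{i \in I}E_i$. It is connected and has $m_I = \sum_{i \in I}|E_i|$ edges, so it has at most $m_I+1$ vertices. If $I' \subseteq I$, then $G_{I'}$ can be computed from $G_I$ in $\cO(m_I)$ time. Starting with $I = \{1,\ldots,r\}$, we split $I$ in two halves and recurse, keeping track of the identity of the edges and of the image of one fixed vertex. There are $\cO(\log n)$ levels, each of cost $\cO(m)$. Up to parallel edges, $G_{\{i\}}$ is the pseudofactor $G_i^*$, and the ends of an edge of $E_i$ in $G_{\{i\}}$ are the required coordinates.
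\end{proof}

We will use two other ways to write $M$. For an edge $e=(x,y)$, let $g_e(w) := d(w,y)-d(w,x)$, and let $\chi_e \in \mathbb{R}^V$ be the vector with $1$ at $y$, $-1$ at $x$ and $0$ elsewhere. Let $D$ be the distance matrix, and write $\langle p,q \rangle := p^{\top}Dq$. Then, for $f=(u,v)$,
\begin{equation}\label{eq:M}
M(e,f) = g_e(v)-g_e(u) = \langle \chi_e,\chi_f \rangle.
\end{equation}
Let $T \subseteq E$ be the edge-set of a spanning tree. For every edge $e$, let $S(e)$ be the set of all $t \in T$ that are related to $e$. The next lemma is due to Feder for unweighted graphs~\cite{Fed92}. For weighted graphs, it was proved in~\cite{SBBCV23} for one specially constructed tree. We give a short proof that works for every tree.

\begin{lemma}\label{lem:tree}
Let $G$ be a possibly weighted graph. Let ${\cal P}$ be the finest partition of $T$ such that every set $S(e)$ is contained in a part. Then no set $S(e)$ is empty, and the $\Theta^*$-classes are the sets $E_P := \{ e \in E \mid S(e) \subseteq P\}$, for $P \in {\cal P}$.
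\end{lemma}

\begin{proof}
Every $\chi_e$ is a signed sum of the vectors $\chi_t$, over the edges $t$ of the tree path between the ends of $e$. Since $\langle \chi_e,\chi_e \rangle \neq 0$, the set $S(e)$ is nonempty. Hence the sets $E_P$ partition $E$. As $t \in S(t)$ for every $t \in T$, we have $E_P \cap T = P$. All the edges of $S(e) \cup \{e\}$ are in one $\Theta^*$-class. Therefore, the same holds for every $P \in {\cal P}$, and then for every $E_P$.

It remains to prove that $M(e,f)=0$ if $e \in E_P$ and $f \notin E_P$. Write $\chi_e = p+q$, where $p$ is spanned by the vectors $\chi_t$ with $t \in P$, and $q$ by those with $t \in T \setminus P$. Let $t \in T$. If $t \in P$, then $S(t) \subseteq P$, and so $\langle q,\chi_t \rangle = 0$. If $t \notin P$, then $\langle \chi_e,\chi_t \rangle = 0$ because $S(e) \subseteq P$, and $\langle p,\chi_t \rangle = 0$ because $S(t) \cap P = \emptyset$. So again $\langle q,\chi_t \rangle = 0$. It follows that $\langle q,\chi_f \rangle = 0$. Furthermore, $\langle p,\chi_f \rangle = 0$ because $S(f) \cap P = \emptyset$. Thus $M(e,f) = \langle p+q,\chi_f \rangle = 0$.
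\end{proof}

Our second algorithm takes as input a compact description of the metric. A {\em $(k,L)$-cover} of $G$ is a family of pairs $(A_j,B_j)$ of vertex-subsets, with a vector $a_j(u) \in \mathbb{R}^k$ for each $u \in A_j$ and a vector $b_j(v) \in \mathbb{R}^k$ for each $v \in B_j$, such that:
\begin{itemize}
\item every $(u,v) \in V \times V$ belongs to some $A_j \times B_j$;
\item whenever $(u,v) \in A_j \times B_j$, we have $d(u,v) = \min_{1 \leq i \leq k} \left(a_j(u)_i + b_j(v)_i\right)$;
\item every vertex belongs to at most $L$ sets $A_j$ and to at most $L$ sets $B_j$.
\end{itemize}
We obtain such covers from the following form of the centroid decomposition.

\begin{lemma}\label{lem:centroid}
Let $R$ be a tree with $N \geq 2$ nodes and maximum degree at most three, and let $\tau : V \to V(R)$. In $\cO((N+n)\log N)$ time we can compute triples $(A,B,c)$, with $A,B \subseteq V$ and $c \in V(R)$, such that: every pair of $V \times V$ is in some $A \times B$; if $(u,v) \in A \times B$, then $c$ is on the path of $R$ between $\tau(u)$ and $\tau(v)$; and every vertex occurs in $\cO(\log N)$ triples.
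\end{lemma}

\begin{proof}
We recurse on subtrees $R'$ of $R$, which we call {\em pieces}. If $R'$ is a single node $c$, we output $(\tau^{-1}(c),\tau^{-1}(c),c)$. Otherwise, let $c$ be a centroid of $R'$. Removing the edge between $c$ and its largest branch leaves two subtrees $R_1,R_2$, each with at most $3/4$ of the nodes of $R'$. With $V_i = \tau^{-1}(V(R_i))$, we output $(V_1,V_2,c)$ and $(V_2,V_1,c)$, and we recurse on $R_1$ and $R_2$. The recursion has depth $\cO(\log N)$, and the pieces of one level are disjoint.
\end{proof}

\begin{lemma}\label{lem:cover-tw}
If $G$ is a possibly weighted graph of treewidth $k$, then an $(\cO(k),\cO(\log n))$-cover can be computed in $2^{\cO(k)}n\log n$ time.
\end{lemma}

\begin{proof}
We compute in $2^{\cO(k)}n$ time a tree decomposition of width $\cO(k)$~\cite{BDDFLP16}. By duplicating bags, we may assume that its tree $R$ has $\cO(n)$ nodes and maximum degree at most three. Let $W_c$ be the bag of node $c$. The distances in $G$ between all pairs of vertices in a common bag can be computed in $k^{\cO(1)}n$ time, by one bottom-up and one top-down pass over $R$~\cite{ChZ00}.

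For every $v \in V$, choose a node $\tau(v)$ whose bag contains $v$, and apply Lemma~\ref{lem:centroid}. If $(A,B,c)$ is a triple and $(u,v) \in A \times B$, then every $uv$-path of $G$ meets $W_c$. So $d(u,v) = \min_{s \in W_c}\left(d(u,s)+d(s,v)\right)$, and we can take the vectors of distances to $W_c$, padded by repeating an entry. To compute them, we traverse from $c$ the piece that produced the triple. When moving from a node $c'$ to a node $c''$, we use that
$$d(s,v) = \min_{z \in W_{c'} \cap W_{c''}}\left(d(s,z)+d(z,v)\right) \qquad \text{for all } s \in W_c \text{ and } v \in W_{c''}.$$
Over all the pieces, this takes $k^{\cO(1)} n\log n$ time.
\end{proof}

We say that $G$ is {\em embedded in a system of $k$ trees} if we are given trees $R_1,\ldots,R_k$ with nonnegative edge-weights, and maps $\varphi_i : V \to V(R_i)$, such that $d(u,v) = \min_i d_{R_i}(\varphi_i(u),\varphi_i(v))$ for all $u,v \in V$. Ducoffe computes eccentricities in this setting by intersecting one centroid decomposition per tree~\cite{Duc20}. The next lemma is that construction, stated in terms of covers.

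\begin{lemma}\label{lem:cover-system}
If $G$ is embedded in a system of $k$ trees with $N$ nodes in total, then a $(k,L)$-cover with $L = (\cO(\log N))^k$ can be computed in $(N+n)L \cdot (k\log N)^{\cO(1)}$ time.
\end{lemma}

\begin{proof}
Using edges of weight zero, we may assume that all the trees have maximum degree at most three. We apply Lemma~\ref{lem:centroid} to every $R_i$ and $\varphi_i$. For a triple $(A,B,c)$, the distances from $c$ to all nodes of the corresponding piece are computed by one traversal. Each choice of one triple $(A^i,B^i,c^i)$ per tree defines the pair $(\bigcap_i A^i, \bigcap_i B^i)$. To a vertex $v$ of either set, we assign the vector $(d_{R_i}(\varphi_i(v),c^i))_{1 \leq i \leq k}$. The three conditions of a cover follow from Lemma~\ref{lem:centroid}. We only generate the nonempty sets: each vertex lists the choices in which it occurs, and we sort these lists.
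\end{proof}

\section{Algorithms}\label{sec:algo}

We begin with arbitrary graphs.

\begin{theorem}\label{thm:matrix}
Given a possibly weighted graph and its distance matrix, the canonical embedding can be computed deterministically in $\cO(n^2\log n)$ time. In particular, it can be computed in $n^{\omega+o(1)}$ time for unweighted graphs.
\end{theorem}

\begin{proof}
The second statement follows from the first and from Seidel's APSP algorithm~\cite{Sei95}. For the first one, by Lemmas~\ref{lem:output} and~\ref{lem:tree}, it suffices to compute the partition ${\cal P}$ and one element of every set $S(e)$. To every vertex $u$ we associate the word $\rho_u = (g_t(u))_{t \in T}$, of length $n-1$. By~\eqref{eq:M}, if $e=(u,v)$ then
$$S(e) = \{ t \in T \mid \rho_u(t) \neq \rho_v(t) \}.$$
We sort the $n$ letters at each position and replace them by their ranks, in total $\cO(n^2\log n)$ time.

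The algorithm maintains a partition ${\cal Q}$ of $T$ that refines ${\cal P}$, initially into singletons. An edge $e$ is called {\em split} if $S(e)$ meets at least two parts of ${\cal Q}$. We proceed in rounds, as in Bor\r{u}vka's algorithm. A round has two steps.

\smallskip
{\it Step 1.} We find all the split edges. For that, we reorder the positions so that every part of ${\cal Q}$ is an interval. Then $e$ is split if and only if the first and the last element of $S(e)$ are in different parts. We radix-sort the $n$ words, and we compute the longest common prefix of every two consecutive words. The length of the longest common prefix of any two words is the minimum of these lengths over the interval between them. So we can tabulate it for all pairs of words in $\cO(n^2)$ time. This gives the first element of every $S(e)$. The last elements are obtained in the same way from the reversed words. If no edge is split, then ${\cal Q}={\cal P}$ and we stop.

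\smallskip
{\it Step 2.} We compute a spanning forest $F$ of the subgraph of $G$ formed by the split edges. For each of the at most $n-1$ edges $e \in F$, we compute $S(e)$ in $\cO(n)$ time, and we merge all the parts that meet it. All these merges amount to one computation of connected components, in $\cO(n^2)$ time. The new partition still refines ${\cal P}$.

\smallskip
We claim that every part $Q \in {\cal Q} \setminus {\cal P}$ is merged with another part during the round. Indeed, $Q$ is a proper subset of a part of ${\cal P}$. So there is an edge $e=(u,v)$ such that $S(e)$ meets both $Q$ and $T \setminus Q$. Let $t \in S(e) \cap Q$. Since $e$ is split, $F$ contains a $uv$-path. Since $\rho_u(t) \neq \rho_v(t)$, the letter at position $t$ changes along some edge $e'$ of this path. Then $S(e')$ meets $Q$, and it meets another part because $e'$ is split. This proves the claim.

The parts of ${\cal Q} \cap {\cal P}$ are never merged. Hence every round at least halves $|{\cal Q} \setminus {\cal P}|$. There are $\cO(\log n)$ rounds, each of which takes $\cO(n^2)$ time.
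\end{proof}

When the metric has a small cover, we can go well below the size of the distance matrix.

\begin{theorem}\label{thm:sparse}
Let $\varepsilon > 0$ be fixed. Given a $(k,L)$-cover of a possibly weighted graph, its canonical embedding can be computed deterministically in $2^{\cO(k)}(mL^4)^{1+\varepsilon}$ time. In particular, it can be computed:
\begin{itemize}
\item in $2^{\cO(k)}n^{1+\varepsilon}$ time if the graph has treewidth $k$;
\item in $2^{\cO(k\log k)}(m+N)^{1+\varepsilon}$ time if it is embedded in a system of $k \geq 2$ trees with $N$ nodes in total.
\end{itemize}
\end{theorem}

The proof rests on two ingredients. The first is the range tree, whose use for graph distances goes back to Cabello and Knauer~\cite{CaK09}. For $N$ points in $\mathbb{R}^q$, it stores canonical subsets of total size $2^{\cO(q)}N^{1+\varepsilon}$, and it can be built within the same time. It writes the set of points in any query box as a union of canonical subsets, in $2^{\cO(q)}N^{\varepsilon}$ time. These bounds are from~\cite{BHM20}; see~\cite{Cab22} for this formulation. By querying one orthant per point of a second family, we get the following.

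\begin{lemma}[\cite{BHM20,Cab22}]\label{lem:range}
Let $X$ and $Y$ be families of points in $\mathbb{R}^q$, with $N$ points in total. In $2^{\cO(q)}N^{1+\varepsilon}$ time, we can list pairs $(X',Y')$ with $X' \subseteq X$ and $Y' \subseteq Y$, such that $x \leq y$ coordinatewise if and only if $(x,y) \in X' \times Y'$ for one of these pairs.
\end{lemma}

The second ingredient will replace a dense set of related pairs by a sparse one.

\begin{lemma}\label{lem:sparsify}
Let $\alpha : X \to \mathbb{R}$ and $\beta : Y \to \mathbb{R}$. Let $K$ be the bipartite graph with sides $X$ and $Y$ in which $xy$ is an edge if and only if $\alpha(x) \neq \beta(y)$. In $\cO(|X|+|Y|)$ time, we can compute a spanning subgraph of $K$ with the same connected components.
\end{lemma}

\begin{proof}
We may assume that both sides are nonempty. Let $X^*$ consist of two elements of $X$ with different values, or of any one element if $\alpha$ is constant. Define $Y^*$ similarly. We keep the edges of $K$ with an end in $X^* \cup Y^*$. Let $xy$ be any edge of $K$, and let us connect $x$ to $y$ by kept edges.

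There is an $x' \in X^*$ adjacent to $y$, and a $y' \in Y^*$ adjacent to $x$. If $x'y'$ is an edge, we are done. Otherwise $\alpha(x')=\beta(y')$, and this value differs from both $\alpha(x)$ and $\beta(y)$. So neither function is constant. Write $X^* = \{x',x''\}$ and $Y^* = \{y',y''\}$. Both $x''y'$ and $x'y''$ are edges. Hence $x$ is connected to $x''$ through $y'$, and $y$ is connected to $y''$ through $x'$. If $x''y$ or $xy''$ is an edge, we are done. Otherwise $\alpha(x'') = \beta(y) \neq \alpha(x) = \beta(y'')$, and so $x''y''$ is an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We cover $E \times E$ by rectangles, on each of which $M(e,f)$ has the form $\alpha(e)-\beta(f)$.

We first choose one pair of the cover for each of the four distances in $M$. For a tuple of indices $J=(j_1,j_2,j_3,j_4)$, let
\begin{align*}
X_J &= \{ (x,y) \in E \mid x \in A_{j_1} \cap A_{j_2}, \ y \in A_{j_3} \cap A_{j_4} \}, \\
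Y_J &= \{ (u,v) \in E \mid u \in B_{j_1} \cap B_{j_3}, \ v \in B_{j_2} \cap B_{j_4} \}.
\end{align*}
Every pair of edges lies in some $X_J \times Y_J$. Every edge belongs to at most $L^4$ sets $X_J$ and to at most $L^4$ sets $Y_J$. We generate the nonempty sets by listing these tuples for each edge and sorting them.

Fix $J$. For $e=(x,y) \in X_J$ and $f=(u,v) \in Y_J$, consider the vectors
\begin{align*}
(a^1,a^2,a^3,a^4) &= (a_{j_1}(x),a_{j_2}(x),a_{j_3}(y),a_{j_4}(y)), \\
(b^1,b^2,b^3,b^4) &= (b_{j_1}(u),b_{j_2}(v),b_{j_3}(u),b_{j_4}(v)).
\end{align*}
The first four depend only on $e$, and the last four only on $f$. With $(s_1,s_2,s_3,s_4) = (1,-1,-1,1)$, the definition of a cover gives
$$M(e,f) = \sum_{h=1}^4 s_h \min_{1 \leq i \leq k} (a^h_i+b^h_i).$$

Next, we choose where the minima are attained. Fix $I = (i_1,i_2,i_3,i_4) \in \{1,\ldots,k\}^4$. The $h^{th}$ minimum is attained at $i_h$, for all $h$, if and only if
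$$a^h_{i_h} - a^h_i \ \leq \ b^h_i - b^h_{i_h} \qquad \text{for all } 1 \leq h \leq 4 \text{ and } 1 \leq i \leq k.$$
This is a coordinatewise comparison between a point of $\mathbb{R}^{4k}$ that depends only on $e$, and a point that depends only on $f$. We apply Lemma~\ref{lem:range} to these points. On every resulting rectangle $X' \times Y'$, we have
$$M(e,f) = \alpha(e)-\beta(f), \qquad \text{where} \quad \alpha(e) = \sum_{h=1}^4 s_h a^h_{i_h} \quad \text{and} \quad \beta(f) = -\sum_{h=1}^4 s_h b^h_{i_h}.$$
So the related pairs in $X' \times Y'$ are exactly the edges of the graph $K$ of Lemma~\ref{lem:sparsify}. An edge of $G$ that lies in both $X'$ and $Y'$ is represented twice in $K$. We record the pairs returned by that lemma.

Every recorded pair is related. Conversely, let $e$ and $f$ be related. The pair $(e,f)$ belongs to some $X_J \times Y_J$, and its four minima are attained at some $I$. So it belongs to one of our rectangles, and $e$ is connected to $f$ by recorded pairs. Therefore, the $\Theta^*$-classes are the connected components of the graph on $E$ formed by the recorded pairs. We conclude with Lemma~\ref{lem:output}.

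\medskip
\noindent
{\bf Complexity analysis.}
Let $N_J = |X_J|+|Y_J|$, so that $\sum_J N_J \leq 2mL^4$. For each $J$ we try $k^4$ tuples $I$, each in $2^{\cO(k)}N_J^{1+\varepsilon}$ time. The total is $2^{\cO(k)}(mL^4)^{1+\varepsilon}$. This also bounds the number of recorded pairs, and the cost of the initial sorting.

For the two special cases, we apply this bound with a smaller $\varepsilon$. If $G$ has treewidth $k$, then $m \leq kn$, and Lemma~\ref{lem:cover-tw} gives $L = \cO(\log n)$. For a system of trees, we use Lemma~\ref{lem:cover-system}. The inequality $\ln N \leq (q/\varepsilon)N^{\varepsilon/q}$, with $q = \cO(k)$, shows that any fixed power of $L$ is at most $2^{\cO(k\log k)}N^{\varepsilon}$.
\end{proof}

\section{Hardness results}\label{sec:hardness}

All the lower bounds come from one observation. If two graphs are joined by a matching between some terminals, then this matching can be a $\Theta^*$-class only when both graphs induce the same metric on the terminals. To control that metric, we use two hub vertices on each side, as in the lower bounds for the diameter~\cite{AVW16,RoV13}.

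Let $A$ and $B$ be disjoint sets of {\em terminals}, with $|A| \geq 2$ and $B \neq \emptyset$. For $i \in \{0,1\}$, let $H_i$ be a bipartite graph between $A \cup B$ and a set $C_i$ of {\em middle vertices}. Its edges have weights $w_i$ in $[1,3/2]$. In the unweighted case, they are all equal to $1$. For $a \in A$ and $b \in B$, define
$$\delta_i(a,b) := \min\left(\{3\} \cup \{ w_i(a,c)+w_i(c,b) \mid c \ \text{is a common neighbour of $a$ and $b$ in} \ H_i\}\right).$$
We construct a graph $G_i$ from a copy of $H_i$, in which the copy of a terminal $t$ is denoted by $t_i$.
\begin{itemize}
\item We add two more middle vertices. One is adjacent to all the copies of $A$, and the other to all the copies of $B$.
\item We add a vertex $x_i$, adjacent to all the copies of $A$ and to all the middle vertices.
\item We add a vertex $y_i$, adjacent to all the copies of $B$, to all the middle vertices, and to $x_i$.
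\end{itemize}
Finally, $G(H_0,H_1)$ is the disjoint union of $G_0$ and $G_1$, together with the matching $F = \{ t_0t_1 \mid t \in A \cup B\}$. All the added edges have weight $1$. Since all weights are in $[1,3/2]$, every edge is a shortest path.

\begin{lemma}\label{lem:gadget}
The graph $G(H_0,H_1)$ has two $\Theta^*$-classes if $\delta_0 = \delta_1$, and it is irreducible otherwise.
\end{lemma}

\begin{proof}
Set $\delta_i(t,t') = 2$ if $t$ and $t'$ are distinct terminals, both in $A$ or both in $B$, and extend $\delta_i$ symmetrically. Then $\delta_i(t,t') \in [2,3]$ is the distance between $t_i$ and $t'_i$ in $G_i$, for any two distinct terminals. Indeed, terminals are pairwise nonadjacent, a path with at least three edges has length at least $3$, and $a_ix_iy_ib_i$ is a path of length $3$.

In the whole graph, a path between a copy of $t$ and a copy of $t'$ consists of edges of $F$ and of nontrivial maximal subpaths in $G_0$ or $G_1$. Each such subpath joins two distinct terminals. So a path with two of them has length at least $5$. By considering the paths with only one, we obtain
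\begin{equation}\label{eq:terminals}
d(t_i,t'_i) = \delta_i(t,t'), \qquad d(t_0,t'_1) = d(t_1,t'_0) = 1+\min\{\delta_0(t,t'),\delta_1(t,t')\}.
\end{equation}

We now show that there are at most two classes.

\smallskip
{\it The edges of $F$ are pairwise related.} By~\eqref{eq:terminals}, the entry of $M$ for $(t_0,t_1)$ and $(t'_0,t'_1)$ is $|\delta_0(t,t')-\delta_1(t,t')|-2$, which is nonzero.

\smallskip
{\it The edges outside $F$ are in a single class.} If $uvz$ is a triangle, then the entry of $M$ for $(u,v)$ and $(u,z)$ is $d(v,z)-d(u,v)-d(u,z) < 0$. So the three edges of a triangle are pairwise related. In $G_i$, every middle vertex $c$ forms a triangle with $x_i$ and $y_i$. An edge between a terminal and a middle vertex $c$ is in a triangle with $cx_i$ or $cy_i$. Every terminal is adjacent to a middle vertex, so its edge to $x_i$ or $y_i$ is in such a triangle too. Hence all the edges of $G_i$ are in the class of $x_iy_i$. Now let $a \neq a'$ be in $A$. The entry of $M$ for $(a_0,x_0)$ and $(a'_1,x_1)$ is
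$$d(a_0,a'_1) - d(a_0,x_1) - d(x_0,a'_1) + d(x_0,x_1) = 3-2-2+3 \neq 0.$$
So the edges of $G_0$ and those of $G_1$ are in the same class.

\smallskip
It remains to decide whether an edge of $F$ is related to an edge outside $F$. For a terminal $t$, let $g_t(v) = d(v,t_1)-d(v,t_0)$. By~\eqref{eq:M}, an edge is related to $t_0t_1$ if and only if $g_t$ takes different values at its ends.

Suppose that $\delta_0 = \delta_1$. Let $v \in V(G_0)$, and consider a shortest path from $v$ to $t_1$. Each of its maximal subpaths in $G_1$ has terminals as its ends. We replace it by a path of $G_0$, between the corresponding terminals, which is no longer. We also drop the edges of $F$, of which there is at least one. This gives a walk from $v$ to $t_0$ of length at most $d(v,t_1)-1$. Therefore, $g_t = 1$ on $G_0$. By symmetry, $g_t=-1$ on $G_1$. So no edge outside $F$ is related to $t_0t_1$, and there are two classes.

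Otherwise, we may assume by symmetry that $\delta_0(a,b) > \delta_1(a,b)$ for some $a \in A$ and $b \in B$. Then $g_a(a_0)=1$, while $g_a(b_0) = 1+\delta_1(a,b)-\delta_0(a,b) < 1$ by~\eqref{eq:terminals}. Since $G_0$ is connected, $g_a$ changes along one of its edges. This edge is related to $a_0a_1$, and so there is a single class.
\end{proof}

The \textsc{Orthogonal Vectors} problem asks, given two families $A,B$ of $N$ vectors in $\{0,1\}^{\ell}$, whether some $a \in A$ and $b \in B$ have disjoint supports. Under SETH, for every $\varepsilon>0$ there is a $c$ such that this problem cannot be solved in $\cO(N^{2-\varepsilon})$ time for $\ell = c\log N$~\cite{Wil05}.

\begin{theorem}\label{thm:seth}
Assume SETH. For every $\varepsilon \in (0,1)$, there is a $c$ such that \textsc{Irreducibility} cannot be decided in $\cO(n^{2-\varepsilon})$ time on unweighted graphs of treewidth at most $c \log n$. This holds even if the graph comes with an embedding in a system of at most $c\log n$ spanning trees. In particular, there is no algorithm in $\cO(m^{2-\varepsilon})$ time, and none in $2^{o(k)}n^{2-\varepsilon}$ time, where $k$ is the treewidth or the number of trees.
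\end{theorem}

\begin{proof}
Let the terminals be the vectors of an instance of \textsc{Orthogonal Vectors}. The graph $H_0$ has one middle vertex per coordinate, adjacent to the vectors whose support contains that coordinate. The graph $H_1$ has a single middle vertex, adjacent to all the terminals. Then $\delta_1$ is identically $2$, while $\delta_0(a,b)=3$ if and only if $a$ and $b$ are orthogonal. By Lemma~\ref{lem:gadget}, $G = G(H_0,H_1)$ is irreducible if and only if there is an orthogonal pair.

The graph $G$ has $4N+\ell+9$ vertices and $\cO(N\ell)$ edges. Let $Z$ be the set of its $\ell+9$ vertices that are not copies of terminals. Since $G-Z$ is the matching $F$, the treewidth is at most $\ell+10$. Moreover, every nontrivial shortest path meets $Z$ or is an edge of $F$. So $G$ embeds in the system formed by one breadth-first search tree per vertex of $Z$, and one spanning tree that contains $F$. All this can be constructed in $\cO(N\ell^2)$ time. The last statement follows because $m = \cO(n\log n)$ and $2^{o(\log n)} = n^{o(1)}$.
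\end{proof}

For denser graphs we reduce from clique detection. The {\em combinatorial clique hypothesis} states that, for every fixed $h \geq 3$ and $\varepsilon>0$, no combinatorial algorithm detects a clique of size $h$ in an $N$-vertex graph in $\cO(N^{h-\varepsilon})$ time; see~\cite{ABV18}. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication, so the formal content of the next theorem is its reduction.

\begin{theorem}\label{thm:clique}
Let $p \geq q \geq 1$ be fixed integers. Given a graph $\Gamma$ with $N > p$ vertices, we can construct in $\cO(N^{p+q})$ time an unweighted graph with $\Theta(N^p)$ vertices and $\cO(N^{p+q})$ edges, which is irreducible if and only if $\Gamma$ has a clique of size $2p+q$. Consequently:
\begin{itemize}
\item an $\cO(n^{\gamma})$-time algorithm for \textsc{Irreducibility}, with $\gamma \geq 2$, detects triangles in $\cO(N^{\gamma})$ time;
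\item under the combinatorial clique hypothesis, for every rational $\mu \in (0,1]$ and every $\varepsilon > 0$, no combinatorial algorithm decides \textsc{Irreducibility} in $\cO(n^{2+\mu-\varepsilon})$ time on graphs with $\cO(n^{1+\mu})$ edges.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A$ and $B$ be two copies of the family of all $p$-subsets of $V(\Gamma)$. The middle vertices of $H_1$ are the vertices $v$ of $\Gamma$. We join $v$ to $a \in A$ if $v \in a$. We join $v$ to $b \in B$ if some vertex of $b$ is equal or nonadjacent to $v$. Thus $\delta_1(a,b) = 3$ if and only if $a$ and $b$ are disjoint and completely joined in $\Gamma$.

The graph $H_0$ is obtained from $H_1$ by adding a middle vertex for every $q$-subset $c$ of $V(\Gamma)$. It is adjacent to the terminals $t$ such that $t \cup c$ is a clique of size $p+q$. Then $\delta_0 \neq \delta_1$ if and only if there are $a,b,c$ such that $\delta_1(a,b)=3$, and $c$ is adjacent to both $a$ and $b$. This means exactly that $a \cup b \cup c$ is a clique of size $2p+q$. We conclude by Lemma~\ref{lem:gadget}. For the two consequences, take $p=q=1$, respectively $q/p = \mu$.
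\end{proof}

The best known exponent for triangle detection is $\omega$. So the exponent in Theorem~\ref{thm:matrix} cannot be lowered without a breakthrough on that problem. The weighted case is similar.

\begin{theorem}\label{thm:weighted}
For graphs with polynomially bounded integer weights, computing the canonical embedding, deciding \textsc{Irreducibility}, and APSP are equivalent under subcubic reductions.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:matrix}, it suffices to reduce APSP to \textsc{Irreducibility}. APSP is subcubically equivalent to deciding whether a complete tripartite graph, with parts $A,B,C$ and integer weights $\lambda$ in $[-W,W]$, has a triangle of negative weight~\cite{VaW18}. Let $\eta = 1/(8W)$.

The graph $H_1$ has a middle vertex $b'$ for every $b \in B$. It is joined to $b$ with weight $5/4$, and to every $a \in A$ with weight $5/4-\eta\lambda(a,b)$. The graph $H_0$ is obtained from $H_1$ by adding the middle vertices $c \in C$, where $c$ is joined to every terminal $t$ with weight $5/4+\eta\lambda(t,c)$. We have $\delta_1(a,b) = 5/2-\eta\lambda(a,b)$. Therefore, $\delta_0(a,b) \neq \delta_1(a,b)$ if and only if $\lambda(a,c)+\lambda(b,c)+\lambda(a,b) < 0$ for some $c \in C$. We apply Lemma~\ref{lem:gadget}, and we multiply all the weights by $8W$, which does not change $\Theta$.
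\end{proof}

In particular, the recent APSP algorithm of Alman and Vassilevska Williams~\cite{AlV26} yields a truly subcubic algorithm for the canonical embedding of these weighted graphs.

\section{Computing the classes from total distances}\label{sec:sums}

Some graph classes have fast algorithms for distance problems that do not come from a small cover. We now show how to use such algorithms as black boxes. The {\em total distance} of a vertex $v$ in a graph $H$ is $\sigma_H(v) = \sum_{u \in V(H)} d_H(u,v)$. Its inverse is the closeness centrality of $v$. For $U \subseteq V$, let $G^U$ be obtained from $G$ by attaching one new leaf to every vertex of $U$.

\begin{theorem}\label{thm:sums}
There is a randomized algorithm that computes the canonical embedding of an unweighted graph $G$ with probability at least $1-1/n$. It takes $\cO(m\log^3 n)$ time, plus $\cO(\log^3 n)$ computations of all the total distances in graphs of the form $G^U$.
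\end{theorem}

The total distances allow us to multiply $M$ by a vector. We then find the components by sampling one neighbour per component in each round. This is the method of Ahn, Guha and McGregor~\cite{AGM12}, and Auza and Lee~\cite{AuL21} showed that polylogarithmically many matrix-vector products with an adjacency matrix suffice for connectivity. Since the entries of $M$ have both signs and may cancel, we give a full proof.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
For every $U \subseteq V$ and $v \in V$, we have
$$\sum_{u \in U} d(u,v) = \sigma_{G^U}(v) - \sigma_G(v) - |U|.$$
So we can multiply $D$ by a $0/1$ vector. Let $x$ be an integer vector with polynomially bounded entries. Writing its positive and negative parts in binary, we obtain $Dx$ with $\cO(\log n)$ calls. By~\eqref{eq:M}, $(Mz)_e = \chi_e^{\top}Dx$, where $x = \sum_f z_f\chi_f$. Hence, for an integer vector $z$ with polynomially bounded entries, we can compute $Mz$ with $\cO(\log n)$ calls and $\cO(m\log n)$ additional time.

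We identify $E$ with $\{1,\ldots,m\}$. We maintain a partition of $E$, initially into singletons. In each round, every part is coloured red or blue, independently and uniformly at random, and the edges inherit the colour of their part. Then, for $0 \leq j \leq \lceil \log_2 m \rceil$, we do the following.

\smallskip
{\it Step 1.} We sample a set $Z$, by taking every red edge independently with probability $2^{-j}$. For every $f \in Z$, we pick a uniformly random integer $r_f \in \{1,\ldots,n^c\}$, where $c$ is a large constant.

\smallskip
{\it Step 2.} With three products by $M$, we compute for all $e \in E$ the values
$$\alpha_e = \sum_{f \in Z} M(e,f), \qquad \beta_e = \sum_{f \in Z} f \cdot M(e,f), \qquad \gamma_e = \sum_{f \in Z} r_f \cdot M(e,f).$$

\smallskip
{\it Step 3.} For every blue edge $e$, we {\em accept} the pair $(e,f)$ if $\alpha_e \neq 0$, the number $f = \beta_e/\alpha_e$ belongs to $Z$, and $\gamma_e = r_f\alpha_e$.

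\smallskip
At the end of the round, we merge the two parts of every accepted pair. We run $\cO(\log n)$ rounds, and we apply Lemma~\ref{lem:output} to the final partition. There are $\cO(\log^2 n)$ products by $M$ in total, which gives the stated cost.

Let us prove correctness. The candidate $f$ in Step 3 does not depend on the random integers of Step 1. If $M(e,f)=0$, then $\gamma_e$ does not depend on $r_f$. Since $\alpha_e \neq 0$, the pair is then accepted with probability at most $n^{-c}$. There are $\cO(m\log^2 n)$ tests overall. So, for $c$ large enough and with probability at least $1-1/(2n)$, the algorithm coincides with an ideal process in which all unrelated pairs are discarded. We analyse this process, whose partition always refines $\Theta^*$.

Let $P$ be a part that is not a whole class, at the start of a round. Some $e \in P$ is related to an edge of another part $P'$. With probability $1/4$, the part $P$ is blue and $P'$ is red. Fix such a colouring, and let $s \geq 1$ be the number of red edges related to $e$. For the index $j$ such that $2^{j-1} < s \leq 2^j$, the set $Z$ contains exactly one of them with probability
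$$s2^{-j}(1-2^{-j})^{s-1} \ \geq \ \tfrac 1 2 (1-2^{-j})^{2^j-1} \ > \ \tfrac 1 6,$$
with the convention $0^0=1$. If this edge is $f$, then $\alpha_e = M(e,f) \neq 0$, $\beta_e = f\alpha_e$ and $\gamma_e = r_f\alpha_e$, so $(e,f)$ is accepted. Hence, with probability at least $1/24$, the part $P$ is blue and is merged with a red part.

Let $\Phi$ be the number of parts minus the number of classes. At least $\Phi$ parts are not whole classes. In a round, $\Phi$ decreases by at least the number of blue parts that are merged with a red part. So every round multiplies the expectation of $\Phi$ by at most $23/24$. Initially $\Phi \leq m$. After $\cO(\log n)$ rounds its expectation is at most $1/(2n)$, and so $\Phi = 0$ with probability at least $1-1/(2n)$.
\end{proof}

\subsection{Application to planar graphs and to graphs of bounded clique-width}

We use two known algorithms. Gawrychowski, Kaplan, Mozes, Sharir and Weimann compute the total distances of all vertices of a planar graph in $\tilde{\cO}(n^{5/3})$ time, where $\tilde{\cO}$ hides polylogarithmic factors~\cite{GKMSW21}. Given a $k$-expression of a graph of clique-width at most $k$, Ducoffe computes all its closeness centralities in $2^{\cO(k)}(n+m)^{1+\varepsilon}$ time, for any fixed $\varepsilon>0$~\cite{Duc22}.

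\begin{corollary}\label{cor:planar}
With probability at least $1-1/n$, the canonical embedding of an unweighted graph can be computed in $\tilde{\cO}(n^{5/3})$ time if the graph is planar, and in $2^{\cO(k)}m^{1+\varepsilon}$ time if it is given with a $k$-expression.
\end{corollary}

\begin{proof}
The graph $G^U$ has at most $2n$ vertices and $m+n$ edges, and it is planar if $G$ is. A $k$-expression of $G$ gives a $(k+1)$-expression of $G^U$: as soon as a vertex of $U$ is created, we create its leaf with label $k+1$ and we join the two. No other operation involves this label. Both bounds now follow from Theorem~\ref{thm:sums}.
\end{proof}

\medskip
Altogether, the canonical embedding of an unweighted graph can be computed in $\min\{\cO(mn),n^{\omega+o(1)}\}$ time. Under the hypotheses above, the first term is essentially optimal for sparse graphs, and for combinatorial algorithms at every polynomial density. The second term is essentially optimal for dense graphs, unless triangles can be detected faster than by matrix multiplication. We have not determined the best exponent at intermediate densities for algorithms that use fast matrix multiplication, nor whether planar graphs admit a quasi linear algorithm.

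\end{document}
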